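# Armstrong–Frederick plasticity without regularization: existence of quasistatic evolutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study quasistatic small-strain elastoplasticity with the nonlinear kinematic hardening of Armstrong and Frederick, including Chaboche's extension to several backstresses. The model is rate independent and non-monotone, and its hardening saturates. We prove existence of solutions without mollification, viscosity, gradient terms, or rescaling of time. The result holds in every dimension $d\ge2$, for all values of the material constants, under a safe-load condition. The solutions obey the constitutive law at almost every material point and may slip at the saturated yield stress. They are limits of a two-step time discretisation, and strong convergence of the backstresses is obtained by testing the force balance.

**AMS classification:** 74C05, 74H20, 35Q74, 49J45, 47J40.

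**Keywords:** cyclic plasticity, nonlinear kinematic hardening, non-associative models, bounded deformation, Young measures, time discretisation, convergence.

## 1 Introduction

The subject of this paper is the hardening law of Armstrong and Frederick [3]. Together with its extension by Chaboche [7], it is a standard description of metals under cyclic loading. Our goal is to solve the corresponding quasistatic initial-boundary-value problem without altering the law.

For a body $\Omega\subset\mathbb R^d$ and a time interval $I=[0,T]$, put $Q=\Omega\times I$. The unknowns are:

- the displacement $u:Q\to\mathbb R^d$,
- the stress $\sigma:Q\to\mathbb S$,
- the plastic strain $p:Q\to\mathbb S_D$,
- the normalized backstresses $\beta=(\beta_1,\dots,\beta_m):Q\to\mathbb S_D^m$,
- the accumulated plastic strain $s:Q\to[0,\infty)$.

Here $\mathbb S$ denotes the symmetric matrices and $\mathbb S_D$ the trace-free ones. The backstresses evolve by
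$$\dot\beta_i=\gamma_i(\dot p-|\dot p|\beta_i).$$
The difficulty lies in the recall term $|\dot p|\beta_i$. It destroys monotonicity in the sense of [2], it is not weakly continuous, and the energy controls no spatial derivative of $\beta$. It also keeps $\beta$ bounded, so that $\dot p$ is estimated only as a measure.

Brokate and Krejčí [6] proved well-posedness at a single material point. The analysis of the spatial problem was begun by Chełmiński [8], whose estimates do not identify the constitutive law in the limit. The closest existence theorem is due to Francfort and Stefanelli [15]. They mollify the dependence of the elastic domain on the backstress and obtain an evolution in a rescaled time. Cosserat regularizations are treated in [9, 10]. Later results on non-associative plasticity also use mollification [14], or gradient terms and measure-valued solutions [23]. To our knowledge, existence for the original model has remained open.

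Theorem 4.2 settles this problem. Its solutions are Lipschitz continuous in the physical time. The proof also gives subsequential convergence of the implicit return-mapping scheme (cf. [22]) with a vanishing isotropic hardening (cf. [5]).

A related argument is due to Roubíček and Tomassetti [21], who treat a model with state-dependent dissipation by a fractional-step scheme. They pass to the limit in a product of two weakly convergent rates by testing the force balance, and then use the energy balance to obtain strong convergence. In [21], compactness of the internal variables themselves comes from gradient terms. Here a test of the force balance, localized in space, in time and in amplitude, replaces those terms. It gives three inequalities for the Young measure generated by the histories of the material points. The new step is Lemma 5.4, by which these inequalities exclude all oscillations.

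Several tools are borrowed. Localization in space is the div–curl argument [20]. Young measures recording correlations in time appear in [12]. The truncation goes back to [1, 13], and its use for estimates of Meyers type [19] follows [18].

Section 2 presents the model, and Section 3 illustrates saturation and slip. Section 4 states the result, which is proved in Section 5. The following notation is used throughout.

| Symbol | Meaning | Symbol | Meaning |
|---|---|---|---|
| $Eu$ | symmetric gradient | $R_0$ | radius of the elastic domain |
| $\sigma_D$ | deviator of $\sigma$ | $R_i,\gamma_i$ | hardening constants |
| $\mathbb A$ | compliance tensor | $Y$ | saturated yield stress |
| $z$ | the pair $(\sigma,\beta)$ | $h$ | hardening modulus |
| $\lambda$ | the rate $\dot s$ | $[e]_\Lambda$ | $e\min(1,\Lambda/\lvert e\rvert)$ |

## 2 The model: balance of forces and dissipation

Put $\xi=\sigma_D-\sum_{i=1}^mR_i\beta_i$ and $n=\xi/R_0$. The governing system is
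$$
\begin{aligned}
&-\operatorname{div}\sigma=f, &&\text{(force balance)}&&\text{(2.1a)}\\
&Eu=\mathbb A\sigma+p, &&\text{(strain decomposition)}&&\text{(2.1b)}\\
&|n|\le1,\quad\lambda\ge0,\quad\lambda(1-|n|)=0, &&\text{(yield condition)}&&\text{(2.1c)}\\
&\dot p=\lambda n, &&\text{(flow rule)}&&\text{(2.1d)}\\
&\dot\beta_i=\gamma_i\lambda(n-\beta_i). &&\text{(hardening rule)}&&\text{(2.1e)}
\end{aligned}
$$
A displacement $w$ is prescribed on $\Gamma_D\subset\partial\Omega$, and a traction $f_{\rm s}$ on the complementary part $\Gamma_N$. We abbreviate $\gamma_*=\min_i\gamma_i$ and
$$Y=R_0+\sum_{i=1}^mR_i,\qquad h=\sum_{i=1}^mR_i\gamma_i(1-\beta_i:n),\qquad g=\frac{R_0}2(1-|n|^2).$$

A *process* is a function of time $y=(\sigma,\beta,p,s)\in H^1(I)$ with $|\beta_i|\le1$ that satisfies (2.1c–e). Its strain is $\varepsilon=\mathbb A\sigma+p$. Along a process, the free energy $\Psi=\frac12\mathbb A\sigma:\sigma+\sum_i\frac{R_i}{2\gamma_i}|\beta_i|^2$ satisfies
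$$\sigma:\dot\varepsilon-\dot\Psi=\Big(R_0+\sum_iR_i|\beta_i|^2\Big)\lambda\ge0.\tag{2.2}$$

**Lemma 2.1 (Properties of processes).** *Along a process, $|\beta_i(0)|<1$ implies $|\beta_i|<1$ on $I$. Moreover, a.e. in $I$,*
$$\dot g=h\lambda-n:\dot\sigma,\qquad\lambda g=\lambda\dot g=0,\qquad\dot\sigma:\dot p=h\lambda^2,\qquad h\lambda\le|n:\dot\sigma|,\tag{2.3}$$
$$|n-\beta_i|^2\le Ch,\qquad\sigma:\dot p\ge(Y-h/\gamma_*)\lambda,\tag{2.4}$$
*and for $t_1<t_2$,*
$$\int_{t_1}^{t_2}(\sigma-\sigma(t_1)):\dot\varepsilon\,dt\ge-C\Big(\int_{t_1}^{t_2}|\dot z|\,dt\Big)^2.\tag{2.5}$$
*Here $C$ depends only on the material constants.*

*Proof.* Differentiating $g$ gives the first identity in (2.3). The rest of (2.3) follows because $\dot g=0$ a.e. on $\{g=0\}$. For (2.4), use $|n-\beta_i|^2\le2(1-\beta_i:n)$, and note that $\sigma:n=Y-\sum_iR_i(1-\beta_i:n)$ when $|n|=1$.

Fix $i$ and omit it. The function $\omega=1-|\beta|^2$ solves $\dot\omega=\gamma\lambda(|n-\beta|^2-\omega)$, which proves the first assertion.

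In (2.5), the contributions of $\mathbb A\dot\sigma$ and of $(\xi-\xi(t_1)):\dot p$ are nonnegative. All remaining integrals and extrema are over $[t_1,t_2]$. With $v=(\omega-\omega(t_1))^+$, the relation $\dot p=\dot\beta/\gamma+\lambda\beta$ gives
$$\int(\beta-\beta(t_1)):\dot p\ge-\frac12\int\lambda v.$$
Put $S=\gamma\int\lambda$ and $V=\int(|\dot n|+|\dot\beta|)$. Since $\dot v+\gamma\lambda v\le|n-\beta||\dot\beta|$, both $\max v$ and $\gamma\int\lambda v$ are at most $V\max|n-\beta|$. Also $\max|n-\beta|\le\min|n-\beta|+V$ and $S\min|n-\beta|\le V$. Hence
$$\gamma\int\lambda v\le\min(1,S)\,V\max|n-\beta|\le2V^2.\qquad\square$$

## 3 Special cases: saturation and slip

**Example 3.1 (Proportional loading).** The original law [3] is the case $m=1$. Start from the zero state and let $\sigma=b\mathsf N$, with a unit matrix $\mathsf N\in\mathbb S_D$ and an increasing $b<Y$. Then
$$\beta=\frac{(b-R_0)^+}{R_1}\mathsf N,\qquad p=-\frac{\log(1-|\beta|)}{\gamma_1}\mathsf N.$$
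Thus $h\to0$ and $|p|\to\infty$ as $b\uparrow Y$.

**Example 3.2 (A twisted ring).** Let $\Omega=\{1<|x|<2\}\subset\mathbb R^2$ with $\mathbb A$ isotropic, and rotate the outer circle against the inner one. In polar coordinates put $\mathsf N=\sqrt2\,e_r\odot e_\theta$. The stress $\sigma=b|x|^{-2}\mathsf N$ is divergence free, and Example 3.1 determines $\beta$ and $p$.

For $b=Y$, the strain has only a logarithmic singularity at $|x|=1$. This state is therefore reached at a finite angle of twist. The evolution continues by slip along the inner circle, where $|\sigma_D|=Y$. This is why the formulation below allows $p$ to be a measure.

## 4 Assumptions on the data, weak solutions, and the main result

We write ${\rm Lip}(I;X)$ for the Lipschitz maps into $X$, ${\rm Meas}$ for bounded measures, and $BD$ for the functions of bounded deformation [25]. The space $H^1_D$ consists of the fields in $H^1(\Omega;\mathbb R^d)$ that vanish on $\Gamma_D$. Superscripts $\rm a$ and $\rm s$ denote the absolutely continuous and singular parts of a measure. A stress is *in equilibrium at time $t$* if
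$$\int_\Omega\sigma:Ev\,dx=\int_\Omega f(t)\cdot v\,dx+\int_{\Gamma_N}f_{\rm s}(t)\cdot v\,dS\qquad\forall v\in H^1_D.$$

We assume the following.

- **(A1)** $\Omega\subset\mathbb R^d$, $d\ge2$, is a bounded connected $C^2$ domain. Its boundary consists of disjoint relatively open sets $\Gamma_D\ne\emptyset$ and $\Gamma_N$ and their common relative boundary, which is empty or a $C^2$ manifold of dimension $d-2$.
- **(A2)** $\mathbb A$ is symmetric and positive definite, and $R_0,R_i,\gamma_i>0$.
- **(A3)** $w\in{\rm Lip}(I;H^1(\mathbb R^d;\mathbb R^d))$, $f\in{\rm Lip}(I;L^d(\Omega;\mathbb R^d))$ and $f_{\rm s}\in{\rm Lip}(I;L^\infty(\Gamma_N;\mathbb R^d))$.
- **(A4)** Some $\varrho\in{\rm Lip}(I;C(\overline\Omega;\mathbb S))$ is in equilibrium at every time and satisfies $\max|\varrho_D|<Y$.
- **(A5)** $u_0\in w(0)+H_D^1$, $p_0\in L^2(\Omega;\mathbb S_D)$, $s_0=0$, and $\sigma_0=\mathbb A^{-1}(Eu_0-p_0)$ is in equilibrium at time $0$. The $\beta_{0,i}$ are measurable, and $|\beta_{0,i}|<1$ and $|\xi_0|\le R_0$ a.e.

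Assumption (A4) is a safe-load condition relative to the saturated stress $Y$. It holds with $\varrho=0$ if the body is driven only by $w$. No relation among the material constants is required.

Put $\Omega'=\Omega\cup\Gamma_D$, and let ${\rm n}_\Gamma$ be the outer normal. Let $\mathcal A(w)$ be the set of triples $(v,e,q)\in BD(\Omega)\times L^2(\Omega;\mathbb S)\times{\rm Meas}(\Omega';\mathbb S_D)$ with
$$Ev=e+q\ \text{ in }\Omega,\qquad q=(w-v)\odot{\rm n}_\Gamma\,dS\ \text{ on }\Gamma_D.$$

We use two facts from [11, Section 2.3], which builds on [17]. First, the relation $(v,e,q)\in\mathcal A(w)$ is closed under weak* convergence of $v,q$ and weak convergence of $e,w$. Second, let $\sigma\in L^2$ be in equilibrium, with $\sigma_D\in L^\infty$, and let $(v,e,q)\in\mathcal A(w)$. Then the stress–strain pairing $[\sigma_D:q]$ is a measure on $\Omega'$ satisfying
$$[\sigma_D:q]^{\rm a}=\sigma_D:q^{\rm a},\qquad\big|[\sigma_D:q]^{\rm s}\big|\le\|\sigma_D\|_{L^\infty}|q^{\rm s}|,\tag{4.1}$$
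$$[\sigma_D:q](\Omega')+\int_\Omega\sigma:(e-Ew)\,dx=\int_\Omega f\cdot(v-w)\,dx+\int_{\Gamma_N}f_{\rm s}\cdot(v-w)\,dS.\tag{4.2}$$
It is the ordinary product when $\sigma\in C(\overline\Omega;\mathbb S)$.

**Definition 4.1.** A *weak solution* consists of
$$u\in{\rm Lip}(I;BD(\Omega)),\qquad(\sigma,\beta)\in{\rm Lip}(I;L^2(\Omega)),\qquad p\in{\rm Lip}(I;{\rm Meas}(\Omega';\mathbb S_D))$$
attaining the initial data and having the following properties.

1. For every $t$, the stress $\sigma(t)$ is in equilibrium and $(u,\mathbb A\sigma,p)(t)\in\mathcal A(w(t))$.
2. For a.e. $x$, the function $(\sigma,\beta,p^{\rm a},s)(x,\cdot)$, with $s=\int_0^t|\partial_tp^{\rm a}|$, is a process.
3. For a.e. $t$, the weak* derivative $\dot p$ satisfies $\dot p^{\rm a}=\partial_tp^{\rm a}$ and
$$[\sigma_D:\dot p]^{\rm s}=Y|\dot p^{\rm s}|\quad\text{on }\Omega'.\tag{4.3}$$

Property 2 is the pointwise Armstrong–Frederick law, and it implies $|\sigma_D|\le Y$. Equation (4.3) is the normality rule for the saturated material, in the form used in perfect plasticity. When $p^{\rm s}=0$, the definition reduces to (2.1) with its initial and boundary conditions.

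**Theorem 4.2.** *Under (A1)–(A5), a weak solution exists. For every $t\in I$ it satisfies the energy balance*
$$
\begin{aligned}
&\int_\Omega\Psi(t)\,dx+\int_0^t\Big(\int_\Omega\Big(R_0+\sum_iR_i|\beta_i|^2\Big)|\dot p^{\rm a}|\,dx+Y|\dot p^{\rm s}|(\Omega')\Big)dt'\\
&\quad=\int_\Omega\Psi(0)\,dx+\int_0^t\Big(\int_\Omega\sigma:E\dot w+f\cdot(\dot u-\dot w)\,dx+\int_{\Gamma_N}f_{\rm s}\cdot(\dot u-\dot w)\,dS\Big)dt'.
\end{aligned}\tag{4.4}
$$

## 5 Time discretisation and proof of the existence theorem

The proof has three parts.

- A two-step scheme gives approximate solutions whose stress rates are bounded in $L^2$ (Lemmas 5.1 and 5.2).
- A random process that satisfies three inequalities inherited from the force balance is deterministic (Lemma 5.4).
- The Young measure generated by the scheme satisfies these inequalities, and an energy argument identifies the slip rule (Lemma 5.3 and Proposition 5.5).

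Let $\tau>0$ with $T/\tau\in\mathbb N$. Starting from the data in (A5), perform the following for $k=1,\dots,T/\tau$.

*Step 1.* Find $u^k\in w(k\tau)+H^1_D$ and $q\in L^2(\Omega;\mathbb S_D)$ such that $\sigma^k=\mathbb A^{-1}(Eu^k-p^{k-1}-q)$ is in equilibrium at time $k\tau$ and
$$\sigma_D^k\in(R_0+\tau s^{k-1})\,\partial|q|+\tau q+\sum_iR_i\frac{\beta_i^{k-1}+\gamma_iq}{1+\gamma_i|q|}.\tag{5.1}$$

*Step 2.* Update the internal variables by
$$p^k=p^{k-1}+q,\qquad s^k=s^{k-1}+|q|,\qquad\beta_i^k=\frac{\beta_i^{k-1}+\gamma_iq}{1+\gamma_i|q|}.\tag{5.2}$$

**Lemma 5.1 (Solvability of the scheme).** *The scheme has a unique solution, and*
$$1-|\beta_i^k|\ge(1-|\beta_{0,i}|)e^{-\gamma_is^k}.\tag{5.3}$$

*Proof.* For $|\beta|\le1$, the map $G(q)=(\beta+q)/(1+|q|)$ is Lipschitz. It is also monotone, since with $n=q/|q|$,
$$(1+|q|)^2\,v:G'(q)v=|v|^2-(\beta:v)(n:v)+|q|\big(|v|^2-(n:v)^2\big)\ge0.$$
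By Korn's inequality, Step 1 is an inclusion on $H_D^1\times L^2$ for the sum of a strongly monotone Lipschitz operator and the subdifferential of a continuous convex functional. It is therefore uniquely solvable. Finally, $1-|\beta_i^k|\ge(1-|\beta_i^{k-1}|)/(1+\gamma_i|q|)$, so (5.3) follows by induction. $\square$

Let $u_\tau$, $y_\tau=(\sigma_\tau,\beta_\tau,p_\tau,s_\tau)$, $\xi_\tau$, $w_\tau$ and $\varrho_\tau$ be the piecewise affine interpolants, and put $\lambda_\tau=\dot s_\tau=|\dot p_\tau|$. A bar denotes the piecewise constant interpolant taking the value with index $k$ on $((k-1)\tau,k\tau]$.

**Lemma 5.2 (A-priori estimates).** *For small $\tau$, the following hold with constants independent of $\tau$ and $t$.*

*(a) The rates satisfy*
$$\|\dot z_\tau\|_{L^2(\Omega)}+\|\lambda_\tau\|_{L^1(\Omega)}+\|\dot u_\tau\|_{BD(\Omega)}+\sqrt\tau\big(\|\lambda_\tau\|_{L^2(\Omega)}+\|\dot u_\tau\|_{H^1(\Omega)}\big)\le C.$$

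*(b) The functions $x\mapsto\|y_\tau(x,\cdot)\|_{H^1(I)}$ are bounded in measure.*

*(c) One can write $\sigma_\tau=\sigma_\tau'+\sigma_\tau''$ with $\|\sigma'_\tau\|_{L^{2d}(\Omega)}\le C$ and $\|\sigma_\tau''\|_{L^2(\Omega)}\le C\sqrt\tau$.*

*(d) There are functions $o_\tau\to0$ in $L^1(Q)$ such that*
$$|\xi_\tau|\le R_0+\tau s_\tau,\quad\xi_\tau:\dot p_\tau\ge R_0\lambda_\tau-o_\tau,\quad|\dot\beta_{\tau,i}-\gamma_i(\dot p_\tau-\lambda_\tau\beta_{\tau,i})|\le o_\tau,\tag{5.4}$$
$$|(\sigma_\tau)_D|\le Y+\tau s_\tau,\qquad\sigma_\tau:\dot p_\tau\ge(Y+\tau s_\tau)\lambda_\tau-C|\dot\sigma_\tau|-o_\tau.\tag{5.5}$$

*Proof.* We omit the index $\tau$. Put $\bar n=\bar\xi/(R_0+\tau\bar s)$ and $\bar h=\sum_iR_i\gamma_i(1-\bar\beta_i:\bar n)$. Then (5.1) and (5.2) say that
$$|\bar n|\le1,\qquad\lambda(1-|\bar n|)=0,\qquad\dot p=\lambda\bar n,\qquad\dot\beta_i=\gamma_i\lambda(\bar n-\bar\beta_i).$$
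Where $\lambda>0$, the yield condition at the previous time gives $\bar n:\dot\xi\ge\tau\lambda$, that is, $\bar n:\dot\sigma\ge(\bar h+\tau)\lambda$. Consequently
$$\bar h\lambda\le|\dot\sigma|,\quad\dot\sigma:\dot p\ge(\bar h+\tau)\lambda^2,\quad|\dot\beta|^2\le C\bar h\lambda^2,\quad\bar\sigma:\dot p\ge(Y+\tau\bar s)\lambda-\frac{|\dot\sigma|}{\gamma_*}.\tag{5.6}$$

Both $\bar\sigma-\bar\varrho$ and $\dot\sigma-\dot\varrho$ are $L^2$-orthogonal to $E(\dot u-\dot w)=\mathbb A\dot\sigma+\dot p-E\dot w$. These two tests are familiar from perfect plasticity [24]. By (A4) and (5.6), they give respectively
$$\|\lambda\|_{L^1}\le C(1+\|\bar\sigma\|_{L^2})(1+\|\dot\sigma\|_{L^2}),\qquad\|\dot\sigma\|^2_{L^2}+\int_\Omega(\bar h+\tau)\lambda^2\,dx\le C(1+\|\lambda\|_{L^1}).$$
Hence $\|\dot\sigma\|_{L^2}\le C(1+\|\bar\sigma\|_{L^2})$. The discrete Gronwall lemma and the Korn and Poincaré inequalities yield (a).

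By (5.3) and (5.6), $\lambda\le Ce^{\gamma_1s(T)}|\dot\sigma|/(1-|\beta_{0,1}|)$. Together with (a), this proves (b).

Replacing the constant interpolants by the affine ones gives (d) with $o_\tau=C\tau|\dot z|\lambda$. By (a), its $L^1$ norm is $O(\sqrt\tau)$.

For (c), the deviator has the required splitting by (5.5), because $\|\tau s\|_{L^2}\le C\sqrt\tau$. Let $\mathcal B$ be Bogovskiĭ's right inverse of the divergence. It maps mean-free $L^q$ functions boundedly into $W_0^{1,q}$ for all $1<q<\infty$ [16, Section III.3]. For mean-free $\phi\in L^2$,
$$\frac1d\int_\Omega\operatorname{tr}(\sigma-\varrho)\,\phi\,dx=-\int_\Omega(\sigma-\varrho)_D:\nabla\mathcal B\phi\,dx.$$
By duality, the splitting passes to the trace, whose mean is bounded by (a). $\square$

The next lemma is a version of a standard truncation [1, 13].

**Lemma 5.3 (Truncation of strains).** *Let $B$ be a ball, $v\in H^1(2B;\mathbb R^d)$ and $\Lambda>0$. There is $\hat v\in H^1(B;\mathbb R^d)$ such that, with $C=C(d)$,*
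$$|E\hat v|\le C\Lambda,\qquad\int_B\big|E\hat v-[Ev]_\Lambda\big|\,dx\le C\int_{2B}(|Ev|-\Lambda)^+dx.$$

*Proof.* Put $F=(|Ev|-\Lambda)^+1_{2B}$. Let $O$ be the open set where the maximal function of $F$ exceeds $\Lambda$, so that $\Lambda|O|\le C\|F\|_{L^1}$. Fix a small dimensional constant $c_d$. If $|O|\ge c_d|B|$, take $\hat v=0$.

Otherwise, take a Whitney cover of $O$ by balls $B_j$ with centres $x_j$ and radii $r_j=\operatorname{dist}(x_j,O^c)/8$. Let $\phi_j$ be a subordinate partition of unity with $|\nabla\phi_j|\le C/r_j$. If $B_j$ meets $B$, then $16B_j\subset2B$. Since $16B_j$ meets $O^c$, the mean of $|Ev|$ on it is at most $C\Lambda$. The Poincaré inequality in $BD$ [25] gives an infinitesimal rigid motion $a_j$ such that the mean of $|v-a_j|$ on $16B_j$ is at most $Cr_j\Lambda$. For intersecting balls it follows that $|a_i-a_j|\le Cr_j\Lambda$ on $B_j$.

On $B$ set $\hat v=v-\sum_j\phi_j(v-a_j)$. The series and its symmetric gradient converge in $L^1$. Off $O$ we have $E\hat v=Ev$ and $|Ev|\le2\Lambda$ a.e. On $B\cap B_j$ we have $E\hat v=\sum_i\nabla\phi_i\odot(a_i-a_j)$, which is bounded by $C\Lambda$. Both estimates follow, and Korn's inequality gives $\hat v\in H^1$. $\square$

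On a probability space $(\mathcal X,\nu)$ with separable $L^2(\nu)$, we write $\langle\phi\rangle$ for the mean, $\tilde\phi=\phi-\langle\phi\rangle$ for the fluctuation, and $\|\phi\|$ for the $L^2(\nu)$ norm. In the application of the next lemma, $\nu$ describes oscillations and $\kappa$ describes concentrations.

**Lemma 5.4 (Absence of microstructure).** *Let $y$ be a random process, in the sense of Section 2, with a deterministic initial value and $|\beta_i(0)|<1$. Assume that $z\in H^1(I;L^2(\nu))$ and $\langle s(T)\rangle<\infty$. Let $\mathcal S\subset L^2(\nu;\mathbb S)$ be the closed linear span of $\{\tilde\sigma(t):t\in I\}$, and let $0\le\kappa\in L^1(I)$. Suppose that, for some constant $C_0$ and a.e. $t$,*
$$\langle\tilde\sigma:\dot\varepsilon\rangle+\big(Y-|\langle\sigma\rangle_D|\big)\kappa\le0,\tag{5.7}$$
$$\langle\dot{\tilde\sigma}:\dot\varepsilon\rangle\le|\langle\dot\sigma\rangle|\,\kappa,\tag{5.8}$$
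$$\big|\langle\zeta:[\dot\varepsilon-\Xi]_\Lambda\rangle\big|\le C_0K\big(\langle(|\dot\varepsilon-\Xi|-\Lambda)^+\rangle+\kappa\big)+C_0\Lambda\langle(|\zeta|-K)^+\rangle\tag{5.9}$$
*for all $\zeta\in\mathcal S$, $\Xi\in\mathbb S$ and $K,\Lambda>0$. Then $y$ is deterministic and $\kappa=0$.*

The left-hand side of (5.8) is well defined because $\dot\sigma:\dot\varepsilon\ge0$. By (2.3), the inequality implies $\langle h\lambda^2\rangle<\infty$.

*Proof.* We compare the evolution with a complementarity system whose coefficients are evaluated at the mean state. The error $r$ of this comparison controls the fluctuations. We then show that, on short intervals, $\int r$ is bounded by a small multiple of itself.

*Step 1: Separation of the nearly saturated flow.* By Lemma 2.1 and continuity, $\max_t|\langle\beta_i\rangle|<1$. So there is $\alpha>0$ such that, on $I$,
$$|\langle\sigma\rangle_D|\le Y-2\alpha,\qquad h^\circ:=\sum_iR_i\gamma_i\big(1-\langle\beta_i\rangle:\langle n\rangle\big)\ge\alpha.$$
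Constants below may depend on $\alpha$ and $C_0$, but not on time. Split $\lambda=\mu+\hat\lambda$ with $\mu=\lambda1_{\{h\ge\alpha\gamma_*\}}$. By (2.3), $\mu\le C|n:\dot\sigma|$.

Introduce the random variables
$$v=\dot{\tilde\sigma}\in\mathcal S,\qquad e=\dot\varepsilon-\mathbb A\langle\dot\sigma\rangle=\mathbb Av+\lambda n,\qquad e_1=\mathbb Av+\mu n,$$
and the scalar functions of time
$$\delta=\|\tilde z\|,\qquad a=1+\|\dot z\|,\qquad b=|\langle n\rangle:\langle\dot\sigma\rangle|<a,\qquad\ell=\langle\hat\lambda\rangle+\kappa.$$
Let $\Pi$ be the orthogonal projection onto $\mathcal S$. It annihilates constants. Define
$$r=a\delta+\|\Pi e_1\|+\big\|\min(1,|\tilde z|)\,\dot\sigma\big\|+\|\sqrt h\,\hat\lambda\|.$$
By (2.4), $\tilde\sigma:n\ge\alpha$ where $\hat\lambda>0$. Thus (5.7) gives
$$\alpha\ell\le-\langle\tilde\sigma:e_1\rangle\le\delta r.\tag{5.10}$$

*Step 2: An estimate for large rates.* We claim that there is $\vartheta\in(0,1]$ such that, for a.e. $t$,
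$$r\le C\big(\Lambda\delta+(b/\Lambda)^\vartheta\|v\|\big)\qquad\text{for all }\Lambda\ge a.\tag{5.11}$$
In particular, this gives $r\in L^1(I)$.

Put $\eta=a|\tilde n|$, $j=|n:\langle\dot\sigma\rangle|$ and $U=|v|+\eta$. Then $\|\eta\|\le Ca\delta$ and $j\le\min(a,b+\eta)$. By (2.3), $h\lambda\le|v|+j$. Hence $|e_1|\le C_1(U+b)$ for some $C_1\ge1$.

For $\Lambda>b$, define
$$N(\Lambda)=\langle(U-\Lambda)^+\rangle,\qquad\Phi(\Lambda)=\|(U-\Lambda)^+\|^2,\qquad B(\Lambda)=\Lambda N(\Lambda)+(\Lambda+a)\ell+a^2\delta^2.$$
Write $e-[e]_{2C_1\Lambda}=\chi e$, where $\chi=(1-2C_1\Lambda/|e|)^+$. Then
$$\chi\Lambda\le\chi|e|=(|e|-2C_1\Lambda)^+\le C_1(U-\Lambda)^++\hat\lambda.\tag{5.12}$$
Use (5.9) at the level $2C_1\Lambda$, with $\zeta=v$, $K=\Lambda$ and $\Xi=\mathbb A\langle\dot\sigma\rangle$. Together with (5.8), this gives $\langle\chi\,v:e\rangle\le CB(\Lambda)$.

On the other hand, (2.3) implies
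$$v:e\ge\mathbb Av:v+h\lambda^2-j\lambda.\tag{5.13}$$
Here $j\lambda\le\frac12h\mu^2+C(\Lambda^2+\eta^2)+a\hat\lambda$. Multiply (5.13) by $\chi$ and use (5.12) for the term $\chi\Lambda^2$. We obtain
$$\langle\chi(|v|^2+h\lambda^2)\rangle\le CB(\Lambda).$$

Since $\lambda\le|e|+|\mathbb Av|$, inequality (5.13) also gives $|v|\le C(|e|+j)$. On the set $\{\chi<1/2\}$ we have $|e|\le4C_1\Lambda$, and therefore $U\le C(\Lambda+\eta)$. On this set it follows that
$$((U-\Lambda)^+)^2\le C\Lambda(U-\Lambda)^++C\eta^2,\qquad h\hat\lambda^2\le C(\Lambda+a)\hat\lambda.$$
Adding the contributions of $\{\chi<1/2\}$ and $\{\chi\ge1/2\}$, we find $C_2\ge1$ such that
$$\Phi(\Lambda)+\langle h\hat\lambda^2\rangle\le C_2B(\Lambda)\qquad\text{for all }\Lambda>b.\tag{5.14}$$

Set $\vartheta=1/C_2$. Since $\Phi'=-2N$, (5.14) yields
$$(\Lambda^{2\vartheta}\Phi)'\le2\Lambda^{2\vartheta-1}\big((\Lambda+a)\ell+a^2\delta^2\big).$$
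Integrate from $b$, and use $\Phi\le\|U\|^2\le2\|v\|^2+Ca^2\delta^2$. For $\Lambda\ge a$, this gives
$$\Phi(\Lambda)\le C\Theta,\qquad\Theta:=(b/\Lambda)^{2\vartheta}\|v\|^2+\Lambda\ell+\Lambda^2\delta^2.$$
Because $\Lambda N(2\Lambda)\le\Phi(\Lambda)$, we also have $B(2\Lambda)\le C\Theta$.

We now show that each term of $r$ is at most $C\sqrt\Theta$. This is clear for the first term. For the third, use $|\dot\sigma|\le2\Lambda+(U-\Lambda)^+$. For the fourth, use (5.14) at $2\Lambda$.

For the second term, put $\Lambda'=4C_1\Lambda$. Insert $(|\zeta|-K)^+\le|\zeta|^2/K$ into (5.9), use (5.12) at $2\Lambda$, and minimize over $K$. This gives $\|\Pi[e]_{\Lambda'}\|^2\le CB(2\Lambda)$. Moreover, comparison with $[e_1]_{\Lambda'}$ shows that
$$\big|[e]_{\Lambda'}-e_1\big|\le\min(\hat\lambda,2\Lambda')+C_1(U-\Lambda)^+.$$
The squared norm of the right-hand side is at most $C(\Lambda\ell+\Phi(\Lambda))$.

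Thus $r^2\le C\Theta$. By (5.10) and Young's inequality, the term $\Lambda\ell$ can be absorbed. This proves (5.11).

*Step 3: The system at the mean state.* Let $O(r)$ denote a term whose $L^2(\nu)$ norm is at most $Cr$. We have
$$|\tilde n|+|\tilde\beta|+|h-h^\circ|\le C\min(1,|\tilde z|),\qquad(h+|n-\beta_i|)\hat\lambda\le C\sqrt h\,\hat\lambda.$$
Hence the definition of $r$, (2.3) and (2.1e) give
$$
\begin{gathered}
\Pi\big(\mathbb Av+\mu\langle n\rangle\big)=O(r),\qquad\dot\beta_i=\gamma_i\mu\langle n-\beta_i\rangle+O(r),\\
\dot g=h^\circ\mu-\langle n\rangle:\dot\sigma+O(r).
\end{gathered}\tag{5.15}
$$
The operator $\mathcal G=(\Pi\mathbb A|_{\mathcal S})^{-1}\Pi$ is bounded, self-adjoint, nonnegative and independent of time. The first relation reads $v=-\mathcal G(\tilde\mu\langle n\rangle)+O(r)$.

On the space $L_0^2(\nu)$ of mean-free scalars, define
$$M\phi=h^\circ\phi+\langle n\rangle:\mathcal G(\phi\langle n\rangle),\qquad L\phi=\Big(-\mathcal G(\phi\langle n\rangle),\ \big(\gamma_i\phi\langle n-\beta_i\rangle\big)_{i=1}^m\Big).$$
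Then
$$\dot{\tilde g}=M\tilde\mu+O(r),\qquad\dot{\tilde z}=L\tilde\mu+O(r).\tag{5.16}$$
The operator $M$ is self-adjoint with $M\ge\alpha$. Both $M$ and $L$ are uniformly bounded and absolutely continuous in time, with derivatives of norm at most $Ca$.

Fix an interval $J=[t_0,t_1]$ such that
$$\delta(t_0)=0,\qquad A:=\int_Ja\,dt\le1,\qquad\text{and put}\qquad\mathcal R:=\int_Jr\,dt.$$
Since $g$ is a Lipschitz function of $n$, we have $\|\tilde g\|\le C\delta$, and so $a\|\tilde g\|\le Cr$. From $\mu g=0$ we get $\langle\tilde\mu\tilde g\rangle=-\langle\mu\rangle\langle g\rangle\le0$. Therefore (5.16) implies
$$\frac d{dt}\langle\tilde g\,M^{-1}\tilde g\rangle\le Cr\|\tilde g\|,\qquad\frac d{dt}\big(\tilde z-LM^{-1}\tilde g\big)=O(r).$$
The first relation gives $\|\tilde g\|\le C\mathcal R$ on $J$. The second then gives
$$\delta\le C\mathcal R\quad\text{on }J.\tag{5.17}$$

*Step 4: Dyadic estimates for the multiplier.* Put $\|\phi\|_t^2=\langle\phi\,M(t)\phi\rangle$ and $X(t)=\|\tilde\mu(t)\|_t$. We claim that, uniformly in $\omega>0$,
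$$\int_{J\cap\{\omega\langle\mu\rangle/2<X\le\omega\langle\mu\rangle\}}X\,dt\le C\mathcal R.\tag{5.18}$$
Consider
$$V(t)=\max\big\{-\langle\phi\,\tilde g(t)\rangle:\ \phi\in L_0^2(\nu),\ \phi\ge-1,\ \|\phi\|_t\le\omega\big\}.$$
The admissible set is convex and weakly compact, and $0\le V\le C\omega\delta$.

If $\phi$ is admissible at $t$, then $\exp(-C|\int_t^{t'}a|)\,\phi$ is admissible at $t'$. It follows that $V$ is absolutely continuous. Letting $t'\uparrow t$ shows that, for a.e. $t$ and every maximizer $\phi$ at $t$,
$$\dot V\le-\langle\phi\,\dot{\tilde g}\rangle+CaV\le-\langle\phi\,M\tilde\mu\rangle+C\omega r.\tag{5.19}$$

If $\langle\mu\rangle=0$, then $\tilde\mu=0$. Otherwise put $\phi_0=\tilde\mu/\langle\mu\rangle$. Every mean-free $\phi\ge-1$ satisfies
$$-\langle\phi\tilde g\rangle=\langle g\rangle-\langle(1+\phi)g\rangle\le\langle g\rangle,$$
and equality holds for $\phi_0$ because $\mu g=0$. There are two cases.

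- If $X\le\omega\langle\mu\rangle$, then $\phi_0$ is a maximizer, and $\langle\phi_0M\tilde\mu\rangle=X^2/\langle\mu\rangle$.
- Otherwise, take the maximizer $\phi$ of least norm $\|\cdot\|_t$. Then $\langle\phi\,M(\phi_0-\phi)\rangle\ge0$, since a small step towards $\phi_0$ would otherwise produce a maximizer of smaller norm. Hence $\langle\phi\,M\tilde\mu\rangle\ge0$.

Integrate (5.19), using $V(t_0)=0$ and $V\ge0$. This yields
$$\int_{J\cap\{0<X\le\omega\langle\mu\rangle\}}\frac{X^2}{\langle\mu\rangle}\,dt\le C\omega\mathcal R,$$
which implies (5.18).

*Step 5: Closing the estimate.* From $\mu\dot g=0$ and (5.16),
$$\big|X^2+\langle\mu\rangle\langle\dot g\rangle\big|\le CrX,\qquad\|v\|\le C(X+r).$$
Choose $C_3$ so large that, on $J'=J\cap\{X>C_3r\}$,
$$X^2/2\le\langle\mu\rangle|\langle\dot g\rangle|\le2X^2.\tag{5.20}$$

On $J\setminus J'$ we have $\|v\|\le Cr$. Take $\Lambda$ in (5.11) to be a large fixed multiple of $a$, and absorb the last term. With (5.17), this gives $r\le Ca\mathcal R$ there.

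On $J'$ we have $\|v\|\le CX$ and $\langle\mu\rangle>0$. Put
$$c=\langle\mu\rangle+X^2/\langle\mu\rangle\ge2X.$$
By (5.20) and (2.3), $c\le Ca$. By (5.20) and the mean of the last equation in (5.15), $b\le Cc$. So (5.11), with $\Lambda=a+Kc$ and $K\ge1$, gives
$$r\le C\big(a\mathcal R+Kc\mathcal R+K^{-\vartheta}X\big)\quad\text{on }J'.\tag{5.21}$$

Suppose that $\mathcal R>0$. Partition $J'$ into
$$J_0=\{X/c\le\mathcal R\},\qquad J_k=\{2^{k-1}\mathcal R<X/c\le2^k\mathcal R\}\quad(k\ge1).$$
With $\omega=X/\langle\mu\rangle$, we have $X/c=(\omega+\omega^{-1})^{-1}$. On $J_k$, $k\ge1$, the number $\min(\omega,\omega^{-1})$ therefore lies in $(2^{k-1}\mathcal R,2^{k+1}\mathcal R]$. So at most five applications of (5.18) give $\int_{J_k}X\,dt\le C\mathcal R$. Combining this with $c\le Ca$, we obtain
$$\int_{J_k}c\,dt\le C\min(A,2^{-k})\qquad\text{for all }k\ge0.$$
Use (5.21) on $J_k$ with $K=2^{k/2}$, and sum:
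$$\mathcal R\le C\mathcal R\Big(A+\sum_{k\ge0}2^{k(1-\vartheta/2)}\min(A,2^{-k})\Big)\le CA^{\vartheta/2}\mathcal R.$$

This is impossible if $A$ is below a fixed positive constant. In that case $\mathcal R=0$, and $\delta=0$ on $J$ by (5.17). Since $\delta(0)=0$ and $a\in L^1(I)$, finitely many such intervals cover $I$.

Thus $\tilde z=0$ and $r=0$. Now (5.10) gives $\hat\lambda=0$ and $\kappa=0$, and (5.16) gives $\tilde\mu=0$. Hence $\lambda$, $p$ and $s$ are deterministic too. $\square$

**Proposition 5.5 (Passage to the limit $\tau\to0$).** *There is a weak solution satisfying (4.4) such that, along a subsequence,*
$$(\sigma_\tau,\beta_\tau)\to(\sigma,\beta)\ \text{ in }C(I;L^2(\Omega)),\qquad u_\tau\to u\ \text{ in }C(I;L^1(\Omega)).$$
*Moreover, for every $t$, $p_\tau(t)\to p(t)$ weakly\* in ${\rm Meas}(\Omega';\mathbb S_D)$ and $p_\tau(t)\to p^{\rm a}(t)$ in measure.*

*Proof.* We proceed in six steps.

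*Step 1: The Young measure of the histories.* Let $\mathcal X$ be the set of pairs $(y,H)$ with $\|y\|_{H^1(I)}\le H$, endowed with the metric of $C(I)\times\mathbb R$. Its closed bounded subsets are compact, and convergence in $\mathcal X$ implies weak convergence in $H^1(I)$. By Lemma 5.2(b), the maps $x\mapsto(y_\tau(x),\|y_\tau(x)\|_{H^1(I)})$ are tight.

The fundamental theorem on Young measures [4] gives a subsequence and a measurable family of probability measures $\nu_x$ on $\mathcal X$ with the following property. Let $F$ be measurable on $\Omega\times\mathcal X$ and lower semicontinuous in its second argument. If the negative parts of $F(\cdot,y_\tau)$ are uniformly integrable, then
$$\int_\Omega\langle F\rangle\,dx\le\liminf_{\tau\to0}\int_\Omega F(x,y_\tau(x))\,dx,\tag{5.22}$$
where $\langle\cdot\rangle$ is the mean with respect to $\nu_x$. If $F$ is continuous in its second argument and $F(\cdot,y_\tau)$ is uniformly integrable, the integrals converge to the left-hand side. Until Step 5, the letters $y,\sigma,p,\dots$ refer to the generic path in $\mathcal X$.

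Apply (5.22) to the nonnegative lower semicontinuous functionals
$$|y(0)-y_0(x)|,\qquad\max_I(|\xi|-R_0)^+,\qquad\max_I(|\beta_i|-1)^+,\qquad\int_I(|\dot p|-\lambda)^+dt,$$
$$\Big(\int_IR_0\lambda-\xi:\dot p\,dt\Big)^+,\qquad\max_{t\in I}\Big|\int_0^t\dot\beta_i-\gamma_i(\dot p-\lambda\beta_i)\,dt'\Big|.$$
By (5.4), they all vanish $\nu_x$-a.e., for a.e. $x$. The inequalities $|\xi|\le R_0$, $|\dot p|\le\lambda$ and $\int\xi:\dot p\ge R_0\int\lambda$ force (2.1c,d). So $\nu_x$ is carried by processes starting from $y_0(x)$.

Similarly, $\langle\|z\|_{H^1(I)}^2+s(T)\rangle\in L^1(\Omega)$. For every $t$ we have $z_\tau(t)\rightharpoonup\langle z(t)\rangle$ in $L^2(\Omega)$. In particular, $\langle z\rangle\in{\rm Lip}(I;L^2(\Omega))$ and $\langle\sigma(t)\rangle$ is in equilibrium.

*Step 2: Concentrations.* Along a further subsequence, $u_\tau\to u$ in $C(I;L^1)$ and $\dot u_\tau\to\dot u$ weakly* in $L^\infty(I;L^{d/(d-1)})$. We may also assume that
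$$\lambda_\tau\to\langle\lambda\rangle+\mathsf K,\qquad\dot p_\tau\to\langle\dot p\rangle+\mathsf P\qquad\text{weakly* in }{\rm Meas}(\overline Q),$$
which defines the measures $\mathsf K$ and $\mathsf P$. Apply (5.22) to $\int_I\varphi(\lambda-G:\dot p)\,dt$, with continuous $\varphi\ge0$ and $|G|\le1$. This gives $|\mathsf P|\le\mathsf K$. By Lemma 5.2(a), $\mathsf K(\overline\Omega\times J)\le C|J|$ for every interval $J$.

Choose a Lebesgue-null Borel set $Z\supset\partial\Omega$ with two properties. It carries the singular part of the spatial marginal of $\mathsf K$, and every $x\in\Omega\setminus Z$ is a Lebesgue point of $\langle\sigma\rangle\in L^2(\Omega;C(I))$. On $(\Omega\setminus Z)\times I$, disintegrate $\mathsf K=dx\otimes\kappa_x$.

*Step 3: The force balance tested by localized velocities.* We prove (5.7) and (5.8). Fix $t_1\in I$, $\iota\in\{0,1\}$, and nonnegative $\varphi\in C_c^\infty(\Omega)$ and $\psi\in C(I)$. If $\iota=1$, require $\psi=0$ on $[0,t_1]$. Put $\Sigma=\sigma-\iota\sigma(t_1)$, define $\Sigma_\tau$ likewise, and set
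$$\mathcal W(S,v)=-\int_Q\psi\big(\varphi\operatorname{div}S\cdot v+S:(v\otimes\nabla\varphi)\big)\,dx\,dt.$$
We claim that
$$W_\tau:=\int_Q\varphi\psi\,\Sigma_\tau:E\dot u_\tau\,dx\,dt=\mathcal W(\Sigma_\tau,\dot u_\tau)\to\mathcal W(\langle\Sigma\rangle,\dot u).$$
Indeed, $\operatorname{div}\Sigma_\tau$ converges in $C(I;L^d)$. For the other term, split $\Sigma_\tau$ as in Lemma 5.2(c). The first part converges weakly in $L^{2d}$ at each time, while $\dot u_\tau(t)$ stays in a fixed compact subset of $L^{2d/(2d-1)}$. The second part contributes nothing. This is because $\sqrt\tau\dot u_\tau$ is bounded in $H^1$ and tends to zero in $L^1$, hence in $L^2$, uniformly in time.

Let $S_\epsilon$ be a spatial mollification of $\langle\Sigma\rangle$. It is continuous on $\operatorname{supp}\varphi\times I$, so Step 2 gives
$$\mathcal W(S_\epsilon,\dot u)=\int_Q\varphi\psi\,S_\epsilon:\langle\dot\varepsilon\rangle\,dx\,dt+\int_Q\varphi\psi\,S_\epsilon:d\mathsf P.$$
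Both $\langle\dot p\rangle$ and $\mathsf P$ are trace free, and $|(S_\epsilon)_D|\le2Y$. Also $S_\epsilon\to\langle\Sigma\rangle$ pointwise off $Z\times I$. Letting $\epsilon\to0$, we obtain
$$
\begin{aligned}
\lim W_\tau\le{}&\int_Q\varphi\psi\langle\Sigma\rangle:\langle\dot\varepsilon\rangle\,dx\,dt+\int_\Omega\varphi\int_I\psi\,|\langle\Sigma\rangle_D|\,d\kappa_x\,dx\\
&+2Y\int_{Z\times I}\varphi\psi\,d\mathsf K.
\end{aligned}\tag{5.23}
$$

For a lower bound, consider $F=\varphi\int_I\psi\big(\Sigma:\dot\varepsilon-(1-\iota)Y\lambda\big)dt$, which is continuous on $\mathcal X$. By (5.5) and the monotonicity of $s_\tau$, wherever $\psi>0$ we have
$$\Sigma_\tau:E\dot u_\tau-(1-\iota)Y\lambda_\tau\ge-C(1+|\Sigma_\tau|)|\dot\sigma_\tau|-o_\tau.$$
The right-hand side is uniformly integrable by Lemma 5.2. Hence (5.22) gives
$$\liminf W_\tau\ge\int_Q\varphi\psi\langle\Sigma:\dot\varepsilon\rangle\,dx\,dt+(1-\iota)Y\int_{\overline Q}\varphi\psi\,d\mathsf K.\tag{5.24}$$

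Since $\varphi$ is arbitrary, we may compare the densities with respect to $dx$ in (5.23) and (5.24). Take rational $t_1$ and a countable dense family of functions $\psi$. For a.e. $x$, we obtain
$$\int_I\psi\langle\tilde\Sigma:\dot\varepsilon\rangle\,dt\le\int_I\psi\big(|\langle\Sigma\rangle_D|-(1-\iota)Y\big)\,d\kappa_x.\tag{5.25}$$

Fix such an $x$. By Lemma 2.1, $\max_t|\langle\sigma\rangle_D|<Y$. So (5.25) with $\iota=0$ shows that $\kappa_x=\kappa\,dt$ with $\kappa\in L^1(I)$, and that (5.7) holds.

With $\iota=1$, approximation of $\psi$ and of $t_1$ gives, for all $t_1<t_2$,
$$\Big\langle\int_{t_1}^{t_2}\Sigma:\dot\varepsilon\,dt\Big\rangle\le\int_{t_1}^{t_2}\langle\Sigma\rangle:\langle\dot\varepsilon\rangle+|\langle\Sigma\rangle|\kappa\,dt.$$
Take $t_2=t_1+1/l$, multiply by $2l^2$, and let $l\to\infty$. For a.e. $t_1$, the right-hand side tends to the value of $\langle\dot\sigma\rangle:\langle\dot\varepsilon\rangle+|\langle\dot\sigma\rangle|\kappa$ at $t_1$. By Fubini's theorem, for a.e. $t_1$ the random variable on the left tends almost surely to $(\dot\sigma:\dot\varepsilon)(t_1)$. By (2.5), it is bounded below by $-C\big(l\int_{t_1}^{t_2}|\dot z|\big)^2$. This minorant converges in $L^1(\nu_x)$ at each Lebesgue point of $|\dot z|\in L^2(I;L^2(\nu_x))$. Fatou's lemma yields (5.8).

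*Step 4: The force balance tested by truncated increments.* We prove (5.9). Fix rational $t_1<t_2$, $\Xi$, $K$ and $\Lambda$. Let $\zeta$ be a rational linear combination of values of $\tilde\sigma$ at rational times, and let $\zeta_\tau$ be the same combination of values of $\sigma_\tau-\langle\sigma\rangle$. Then $\zeta_\tau\rightharpoonup0$ and $\operatorname{div}\zeta_\tau\to0$ in $L^2(\Omega)$. Put
$$v_\tau=\frac{u_\tau(t_2)-u_\tau(t_1)}{t_2-t_1}-\Xi x,\qquad e=\frac{\varepsilon(t_2)-\varepsilon(t_1)}{t_2-t_1}-\Xi.$$

For a ball with $2B\Subset\Omega$, take $\hat v_\tau$ from Lemma 5.3. After subtracting rigid motions, these functions are bounded in $H^1(B)$. Integration by parts and Rellich's theorem give $\zeta_\tau:E\hat v_\tau\to0$ in distributions. The product is bounded in $L^2(B)$, so its integral over $B$ tends to zero. Using $|\zeta_\tau|\le K+(|\zeta_\tau|-K)^+$, we get
$$\Big|\int_B\langle\zeta:[e]_\Lambda\rangle\,dx\Big|\le CK\limsup_{\tau\to0}\int_{2B}(|Ev_\tau|-\Lambda)^+dx+C\Lambda\int_B\langle(|\zeta|-K)^+\rangle\,dx.$$

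Along $y_\tau$, the negative parts of $\frac{s(t_2)-s(t_1)}{t_2-t_1}-(|e|-\Lambda)^+$ are bounded in $L^2(\Omega)$. By (5.22), the upper limit above is therefore at most
$$\int_{2B}\langle(|e|-\Lambda)^+\rangle\,dx+\frac{\mathsf K(\overline{2B}\times[t_1,t_2])}{t_2-t_1}.$$
Divide by $|B|$ and shrink $B$ to a point. For a.e. $x$, this gives (5.9) with $e$ in place of $\dot\varepsilon-\Xi$, and with the average of $\kappa$ over $[t_1,t_2]$ in place of $\kappa$.

Now let $t_1\uparrow t$ and $t_2\downarrow t$, where $t$ is a Lebesgue point of $\kappa$ and of $\dot\varepsilon\in L^1(I;L^1(\nu_x))$. This proves (5.9) for the chosen parameters. By density, it holds for all of them.

*Step 5: Strong convergence and the constitutive law.* Lemma 5.4 now applies for a.e. $x$. Thus $\kappa_x=0$, and $\nu_x$-almost every path equals one process, which we denote by $y(x)=(\sigma,\beta,p^{\rm a},s)(x,\cdot)$.

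Apply (5.22) to $-\min(1,\|\cdot-y(x)\|_{C(I)})$. It follows that $y_\tau\to y$ in measure, with values in $C(I)$. By Lemma 5.2(c), $|z_\tau(t)|^2$ is uniformly integrable. Hence $z_\tau(t)\to z(t)$ in $L^2(\Omega)$, and the convergence is uniform in $t$ by Lemma 5.2(a).

The measure $\mathsf P$ is now carried by $Z\times I$. It disintegrates as $\mathsf P_t\otimes dt$, with $\mathsf P_t$ carried by $Z$. Consequently
$$p_\tau(t)\to p(t):=p^{\rm a}(t)+\int_0^t\mathsf P_{t'}|_{\Omega'}\,dt'\quad\text{weakly*},\qquad\dot p=\partial_tp^{\rm a}+\mathsf P_t|_{\Omega'},$$
and both sums are Lebesgue decompositions. The Lipschitz bounds for $u$ and $p$ follow by lower semicontinuity. Closedness of $\mathcal A$ gives $(u,\mathbb A\sigma,p)(t)\in\mathcal A(w(t))$. Applied to difference quotients, it also gives $(\dot u,\mathbb A\dot\sigma,\dot p)(t)\in\mathcal A(\dot w(t))$ for a.e. $t$. Only (4.3) and (4.4) remain.

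*Step 6: The slip rule and the energy balance.* The discrete force balance gives
$$\int_Q(\sigma_\tau-\varrho_\tau):E(\dot u_\tau-\dot w_\tau)\,dx\,dt=0.$$
The proof of (5.24) also works for $\varphi=\psi=1$ and $\iota=0$. Put
$$D=\int_Q(\sigma-\varrho):(\mathbb A\dot\sigma+\dot p^{\rm a}-E\dot w)\,dx\,dt.$$
Passing to the limit, we get $D+Y\mathsf K(\overline Q)-\int_{\overline Q}\varrho_D:d\mathsf P\le0$. The measure $Y\mathsf K-\varrho_D:\mathsf P$ is nonnegative, so we may restrict it to $\Omega'\times I$. Since $\mathsf K\ge|\mathsf P|$,
$$D+\int_I\Big(Y|\dot p^{\rm s}|(\Omega')-\int_{\Omega'}\varrho_D:d\dot p^{\rm s}\Big)dt\le0.$$
On the other hand, write (4.2) for the rates, once with $\sigma$ and once with $\varrho$, and subtract:
$$D+\int_I\Big([\sigma_D:\dot p]^{\rm s}(\Omega')-\int_{\Omega'}\varrho_D:d\dot p^{\rm s}\Big)dt=0.$$
By (4.1), the measure $Y|\dot p^{\rm s}|-[\sigma_D:\dot p]^{\rm s}$ is nonnegative. The last two relations show that its mass vanishes for a.e. $t$. This is (4.3).

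Finally, insert (4.1), (4.3) and (2.2) into (4.2), written for the rates, and integrate in time. This gives (4.4). $\square$

Proposition 5.5 proves Theorem 4.2.

**Remark 5.6 (Role of normality).** Steps 3 and 4 of Lemma 5.4 use the symmetry of $M$. It holds because the plastic strain rate is normal to the current yield surface, although the hardening rule is not associative. The proof therefore does not cover laws whose flow direction differs from that normal, such as those in [14].

**Remark 5.7 (Uniqueness and inertia).** Lemma 5.4 excludes oscillations around a given mean history. It does not compare different macroscopic solutions, and we make no claim of uniqueness. Inertia is not treated either, since the rate estimate in Lemma 5.2 uses the quasistatic force balance.
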